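\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Grothendieck--Serre problem over semilocal rings of dimension one}
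\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify torsors under a reductive group scheme over a Noetherian semilocal ring $R$ of dimension one with arbitrary singularities. The torsors with given generic and closed fibers correspond to double cosets of $\cR$-equivalence classes over the residue fields of the normalization. Hence the generic fiber determines the torsor whenever each singular point is cuspidal or has a residue field of dimension $\le 1$. This extends Guo's theorem for semilocal Dedekind rings. For a domain $R$, the conclusion holds over $R(x,y)$ if and only if all singular points are cuspidal. We also obtain a classification for every flat affine group scheme of finite presentation. The proofs rest on a norm for rational curves on noncommutative groups, which shows that $\cR$-trivial points of any affine group satisfy weak approximation.
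\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In 1958, Serre \cite{Ser58} and Grothendieck \cite{Gro58} asked whether a principal bundle on a nonsingular variety is Zariski-locally trivial as soon as it has a rational section. The question later took the following form.

\begin{conj}[Grothendieck--Serre]\label{conj}
If $R$ is a regular local ring and $G$ is a reductive $R$-group scheme, then the map $H^1(R,G)\to H^1(\Frac R,G)$ has trivial kernel.
\end{conj}

In dimension one, Guo \cite[Thm.~1.2]{Guo22}, completing work of Nisnevich and Tits, proved that
\begin{equation}\label{guo}
H^1(R,G)\to H^1(\Frac R,G)\quad\text{is injective for $R$ semilocal Dedekind and $G$ reductive.}
\end{equation}
In this paper we remove both the normality of $R$ and the reductivity of $G$. Injectivity may then fail, and we compute its failure exactly.

Let $R$ be a reduced semilocal ring with finitely many minimal primes, all of whose maximal ideals have height one. Let $K$ be its total ring of fractions and $k$ the product of its residue fields at maximal ideals. If $R$ is Noetherian, its normalization $\wt R$ is a semilocal Dedekind ring, and $\wt k$ denotes the corresponding product for $\wt R$. We write $G(\wt k)/\cR$ for the group of Manin's $\cR$-equivalence classes (see \ref{conv}). Our main result is the following.

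\begin{thm}\label{main}
Assume that $R$ is Noetherian, and let $G$ be a reductive $R$-group scheme. The image of
\[
H^1(R,G)\to H^1(K,G)\times H^1(k,G)
\]
is the subset $H^1(\wt R,G)\times_{H^1(\wt k,G)}H^1(k,G)$. The fiber through a torsor $E$ is in bijection with
\[
G'(\wt R)\,\backslash\,\bigl(G'(\wt k)/\cR\bigr)\,/\,G'(k),\qquad\text{where } G'=\Aut_G(E).
\]
\end{thm}

Call a maximal ideal of $R$ \emph{cuspidal} if exactly one prime of $\wt R$ lies over it and the residue field does not grow. Regular points are cuspidal. Recall that a field has \emph{dimension $\le 1$} if all its finite extensions have trivial Brauer group. Let $R(x,y)$ be the localization of $R[x,y]$ at the polynomials whose coefficients generate the unit ideal.

\begin{thm}\label{inj}
Assume that $R$ is Noetherian.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If each maximal ideal of $R$ is cuspidal or has a residue field of dimension $\le 1$, then
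\[
H^1(R,G)\to H^1(K,G)\quad\text{is injective for every reductive $R$-group scheme $G$.}
\]
\item If $R$ is a domain, then the conclusion of {\upshape(a)} holds for the ring $R(x,y)$ if and only if every maximal ideal of $R$ is cuspidal.
\end{enumerate}
\end{thm}

For example, (a) applies to the semilocal rings of every order in a number field, and to those of every reduced curve over a finite or an algebraically closed field. By (b), the cuspidal domains are exactly those for which the Grothendieck--Serre property survives adjoining variables.

For general groups we use the henselization $R^h$ of $R$ along its Jacobson radical, and we set $K^h=K\otimes_RR^h$. The next statement needs no smoothness, connectedness or Noetherian hypothesis.

\begin{thm}\label{general}
For a flat affine $R$-group scheme $G$ of finite presentation, the map
\[
H^1(R,G)\to H^1(K,G)\times_{H^1(K^h,G)}H^1(R^h,G)
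\]
is surjective. The fiber through a torsor $E$ is in bijection with
\[
G'(K)\,\backslash\,\bigl(G'(K^h)/\cR\bigr)\,/\,G'(R^h),\qquad\text{where } G'=\Aut_G(E).
\]
\end{thm}

Without the quotient by $\cR$, this would be a formal consequence of patching. The point is that the obstruction factors through $\cR$-equivalence classes. In particular, if the groups $G'(K^h)/\cR$ are trivial, then the Grothendieck--Serre property for $G$ over $R$ follows from the same property over $R^h$.

We recall the related results.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The discrete valuation ring case of \eqref{guo} goes back to Nisnevich \cite{Nis84}. The statement \eqref{guo} was extended to valuation rings in \cite{Guo24} and to semilocal Pr\"ufer domains in \cite[App.~A]{GL23}.
\item Conjecture \ref{conj} was proved for rings containing a field by Fedorov and Panin \cite{FP15,Pan20}. After the totally isotropic case \cite{CF23}, Liu \cite{Liu26} proved it for all unramified rings.
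\item Over ramified rings, Guo \cite{Guo26} treated quasi-split groups in dimension two. Tursunbaev \cite{Tur26} treated special orthogonal groups when $2$ is invertible.
\item Over semilocal Dedekind rings, certain nonreductive classical groups were studied by Bayer-Fluckiger and First \cite{BF17}, and Bruhat--Tits group schemes by Zidani \cite{Zid25}. Gille \cite[Thm.~A.2]{Gil24} treated extensions of twisted constant groups by reductive ones.
\item The link between $\cR$-equivalence and weak approximation was established for tori by Colliot-Th\'el\`ene and Sansuc \cite{CTS77}. Obstructions built from $\cR$-equivalence classes and reduction graphs occur for torsors over semi-global fields in \cite{CHHKPS}, and the example in \S\ref{sec:inj} is modelled on the examples there.
\end{enumerate}
The base ring is normal in (i)--(iv), whereas Theorems \ref{main}--\ref{general} allow any singularity.

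We now describe the proof. Following Harder \cite{Har68}, Guo uses norms from maximal tori to construct an open normal subgroup of local points that can be approximated by points of $G(K)$ \cite[Prop.~2.2]{Guo22}. This subgroup consists of $\cR$-trivial points. It suffices for Dedekind rings because $G(R^h)$ is then large. At a singular point, or for a nonreductive model, $G(R^h)$ is much smaller, and one has to know which points can be approximated. In \S\ref{sec:norm} we replace the norm of a torus by a norm for rational curves on an arbitrary affine group. In \S\ref{sec:dec} we deduce the following.

\begin{prop}[Theorem \ref{dec}]
For a flat affine $R$-group scheme $G$ of finite presentation, every $\cR$-trivial element of $G(K^h)$ lies in the closure of $G(K)$.
\end{prop}

Theorem \ref{general} then follows by patching. In \S\ref{sec:res} we lift rational curves from the residue fields and combine this with \eqref{guo}, which we use as an input, to obtain Theorem \ref{main}. We prove Theorem \ref{inj} in \S\ref{sec:inj} and apply it to reductive models in \S\ref{sec:mod}. The method is limited to dimension one: the norm is taken over fields, and we obtain no classification over singular rings of higher dimension.

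\begin{conv}\label{conv}
The symbols $R,K,k,R^h,K^h,\wt R,\wt k$ keep the above meaning. Torsors are fppf torsors, and reductive groups have connected fibers. For smooth affine groups, torsors are insensitive to nilpotent ideals, so the reducedness of $R$ costs nothing in Theorems \ref{main} and \ref{inj}.

For an affine group $G$ of finite type over a field $F$, let $\cR G(F)$ be the set of values $\gamma(1)$, where $\gamma\in G(F(t))$ is regular at $0$ and $1$ and satisfies $\gamma(0)=1$. It is a normal subgroup of $G(F)$. Its elements are called \emph{$\cR$-trivial}, and we set $G(F)/\cR=G(F)/\cR G(F)$. We extend the definition to finite products of fields componentwise, and to filtered unions of such products by taking unions. This covers $K^h$, which is the union of its finite \'etale $K$-subalgebras. If $G$ is isomorphic as a variety to an open subset of an affine space, then $\cR G(F)=G(F)$.
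\end{conv}

\section{Construction of rational families}\label{sec:norm}

Let $G$ be an affine group scheme of finite type over a field $F$, with a fixed closed embedding $G\subset\GL_n$. The goal of this section is to put an $\cR$-trivial point defined over a separable extension of $F$ into a family parametrized by a rational $F$-variety. For commutative $G$, one uses the norm map. In general, points have no norm, but a rational curve does if its conjugates have disjoint poles: its norm is the curve with all their polar parts. We find it by Birkhoff factorization. The idea of modifying a torsor on $\bP^1$ independently along disjoint finite subschemes is familiar from the Beilinson--Drinfeld Grassmannian and from \cite{FP15}.

Let $S$ be an integral $F$-scheme of finite type. Let $Z_1,\dots,Z_m\subset\bA^1_S$ be pairwise disjoint closed subschemes, each cut out by a monic polynomial, and set
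\[
\textstyle U=\bP^1_S-\bigcup_jZ_j,\qquad U_i=\bP^1_S-\bigcup_{j\ne i}Z_j.
\]
Fix elements $\delta_i\in G(\bP^1_S-Z_i)$. A \emph{factorization} over an $S$-scheme $Y$ is a $\Gamma\in\GL_n(U_Y)$ such that $\Gamma(\infty)=1$ and each $\delta_i^{-1}\Gamma$ extends to an element of $\GL_n(U_{i,Y})$.

\begin{lemma}\label{birk}
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is an open $S^\circ\subset S$ such that a factorization over $Y$ exists if and only if $Y\to S$ lands in $S^\circ$. It is then unique.
\item If all the $\delta_i$ are identically $1$ over some point $o\in S$, then $o\in S^\circ$ and the factorization over $S^\circ$ takes values in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $U_i$ cover $\bP^1_S$, and any two of them meet in $U$. So there is a vector bundle $\cV$ on $\bP^1_S$ that equals $\cO^n$ on $U$ and has the columns of $\delta_i$ as a basis on $U_i$. A factorization over $Y$ is the same as a basis of $\cV_Y$ that restricts to the standard basis at $\infty$. It is unique because $\GL_n(\bP^1_Y)=\GL_n(Y)$.

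Let $S^\circ$ be the set of $s$ for which $\cV_s$ is trivial, that is, for which $\cV_s(-1)$ has no cohomology. It is open by semicontinuity. Over $S^\circ$, cohomology and base change give $p^*p_*\cV\cong\cV$, where $p$ is the projection. Hence $p_*\cV\cong\cV|_\infty=\cO^n$, which provides the required basis.

(b) Over $o$, the factorization is $\Gamma=1$. Let $W=G\backslash\GL_n$ be the quotient scheme and $w\in W(F)$ its base point. Over $S^\circ$, write $\Gamma=\delta_i\kappa_i$ with $\kappa_i\in\GL_n(U_{i,S^\circ})$. Since $\delta_i$ takes values in $G$, the images of the $\kappa_i$ in $W$ agree on $U$ with that of $\Gamma$. They therefore glue to a morphism
\[
\psi\colon\bP^1_{S^\circ}\to W,
\]
which equals $w$ along $\infty$ and on the fiber over $o$. By properness, there is an open neighborhood $S'$ of $o$ such that $\psi(\bP^1_{S'})$ lies in an affine open of $W$. Then $\psi|_{\bP^1_{S'}}$ factors through $S'$, so it equals $w$. Thus $\Gamma$ maps a dense open of the integral scheme $U_{S^\circ}$ into the closed subscheme $G$. Hence it maps all of $U_{S^\circ}$ into $G$.
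\end{proof}

\begin{prop}\label{param}
Assume that $F$ is infinite. Let $A$ be a finite \'etale $F$-algebra and let $g\in\cR G(A)$. There are a principal open $S\subset\bA^d_F$, an $F$-morphism $\phi\colon S\to G$, and points $o\in S(F)$ and $s\in S(A)$ such that
\[
\phi(o)=1\qquad\text{and}\qquad\phi(s)=g.
\]
\end{prop}

\begin{proof}
Suppose that $A=\prod A_i$ and that $(S_i,\phi_i,o_i,s_i)$ works for $A_i$. Then the pointwise product of the $\phi_i$ on $\prod S_i$ works for $A$: for the $A_i$-component of $s$, take $s_i$ in the $i$-th place and $o_j$ in the others. So we may assume that $A$ is a subfield of a separable closure $F^s$. Let $\Sigma$ be the set of $F$-embeddings of $A$ into $F^s$, and let $\iota\in\Sigma$ be the inclusion.

Choose $\gamma\in G(A(t))$ with $\gamma(0)=1$ and $\gamma(1)=g$. Since $A$ is infinite, we may compose with an automorphism of $\bP^1_A$ fixing $0$ and $1$ to make $\gamma$ regular at $\infty$. Then $\gamma$ is regular away from the zeros of a monic $P\in A[t]$ with $P(0)P(1)\neq0$.

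The Weil restriction $X=\Res_{A/F}\bA^2_A$ is an affine space over $F$. Over $F^s$ it has coordinates $(a_\sigma,b_\sigma)_{\sigma\in\Sigma}$, which $\Gal(F^s/F)$ permutes as it permutes $\Sigma$. Set
\[
Q_\sigma(t)=P^\sigma(t+a_\sigma)\,P^\sigma(t+b_\sigma),\qquad
\delta_\sigma(t)=\gamma^\sigma(t+a_\sigma)\,\gamma^\sigma(t+b_\sigma)^{-1}.
\]
The map $\delta_\sigma$ is regular away from $Z_\sigma=\{Q_\sigma=0\}$, and $\delta_\sigma(\infty)=1$. Let $X'\subset X_{F^s}$ be the open set over which the $Z_\sigma$ are pairwise disjoint and avoid $t=0$. We apply Lemma \ref{birk} to the $\delta_\sigma$ over $X'$, and we exhibit two points of $X'^\circ$.

First, the linear subspace $\{a_\sigma=b_\sigma\text{ for all }\sigma\}$ is defined over $F$. It meets $X'$, because general translates of finite subsets of the line avoid each other and $0$. As $F$ is infinite, it contains a point $o\in X(F)$ that lies in $X'$. All the $\delta_\sigma$ equal $1$ over $o$. Hence the factorization $\Gamma$ over $X'^\circ$ takes values in $G$, and it equals $1$ over $o$.

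Second, the affine subspace
\[
\{a_\iota=1,\quad b_\iota=0,\quad a_\sigma=b_\sigma\text{ for }\sigma\ne\iota\}
\]
is defined over $A$. It meets $X'$ for the same reason, because $Q_\iota(0)=P(1)P(0)\ne0$ on it. So it contains a point $s\in X(A)$ that lies in $X'$. Over $s$ we have $\delta_\sigma=1$ for $\sigma\ne\iota$, so $\delta_\iota$ is itself a factorization. Thus $s\in X'^\circ$, and the value of $\Gamma$ at $t=0$ over $s$ is $\gamma(1)\gamma(0)^{-1}=g$.

The Galois group permutes the pairs $(Z_\sigma,\delta_\sigma)$. By Lemma \ref{birk}(a), it preserves $X'^\circ$ and $\Gamma$. Therefore $\Gamma|_{t=0}$ descends to an $F$-morphism $\phi$ from an open subset of $X$ to $G$, with $\phi(o)=1$ and $\phi(s)=g$. It remains to shrink this subset to a principal open containing $o$ and the image of $s$.
\end{proof}

\section{Decomposition of groups}\label{sec:dec}

In this section, $G$ is a flat affine $R$-group scheme of finite presentation. We approximate $\cR$-trivial points and deduce Theorem \ref{general}.

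By prime avoidance, the Jacobson radical of $R$ contains an element $f$ that lies in no minimal prime. It is a nonzerodivisor, and
\[
K=R[\tfrac1f],\qquad R^h\subset K^h=R^h[\tfrac1f],\qquad R/f^mR=R^h/f^mR^h\quad\text{for }m\geq 1.
\]
The ring $K$ is a finite product of infinite fields, and $R\to R^h$ is faithfully flat.

We give $K^h$ the ring topology in which the $f^mR^h$ form a basis of neighborhoods of $0$. The subring $K$ is dense. The sets $1+f^mR^h$ are subgroups of $(R^h)^\times$, so $(K^h)^\times$ is open and inversion is continuous. A closed embedding of $G$ into an affine space over $R$ makes $G(K^h)$ a topological group in which $G(R^h)$ is open.

\begin{thm}\label{dec}
The closure of $G(K)$ in $G(K^h)$ contains $\cR G(K^h)$. Consequently,
\[
\cR G(K^h)\cdot x\subset G(K)\cdot x\cdot G(R^h)\qquad\text{for every }x\in G(K^h).
\]
\end{thm}

\begin{proof}
Let $g\in\cR G(K^h)$. It lies in $\cR G(A)$ for a finite \'etale $K$-subalgebra $A\subset K^h$. Apply Proposition \ref{param} over each field factor of $K$, and add dummy variables to make the dimensions equal. We obtain a principal open $S=\{h\ne0\}\subset\bA^d_K$, a morphism $\phi\colon S\to G_K$, and an $s\in S(K^h)$ with $\phi(s)=g$.

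The set $S(K^h)$ consists of the points of $(K^h)^d$ at which $h$ is a unit, so it is open. Since $K\to K^h$ is faithfully flat, $S(K)=K^d\cap S(K^h)$. Hence $S(K)$ is dense in $S(K^h)$. The map $\phi$ is continuous, being given by polynomials in the coordinates and $1/h$. So $g$ lies in the closure of $\phi(S(K))\subset G(K)$.

For the second claim, choose $g_0\in G(K)$ so close to $g$ that $x^{-1}g_0^{-1}gx\in G(R^h)$. Then $gx\in g_0xG(R^h)$.
\end{proof}

\begin{prop}\label{patch}
The map in Theorem \ref{general} is surjective. Its fiber through $E$ is in bijection with
\[
G'(K)\backslash G'(K^h)/G'(R^h),\qquad\text{where }G'=\Aut_G(E).
\]
\end{prop}

\begin{proof}
The map $R\to R^h$ is flat and is an isomorphism modulo $f$. By formal gluing \cite[05ES]{SP}, an affine $R$-scheme amounts to an affine $K$-scheme, an affine $R^h$-scheme, and an isomorphism between them over $K^h$. The same then holds for affine schemes with a $G$-action. It holds for torsors too, since being a torsor can be checked over $R^h$. Surjectivity follows. A torsor in the fiber through $E$ is obtained by gluing $E_K$ to $E_{R^h}$ along an element of $G'(K^h)$. Two elements give isomorphic torsors exactly when they differ by automorphisms of $E_K$ and of $E_{R^h}$.
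\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The group $G'$ is an fppf form of $G$, so it is flat, affine and of finite presentation. By Theorem \ref{dec}, each double coset in Proposition \ref{patch} is a union of cosets of the normal subgroup $\cR G'(K^h)$.
\end{proof}

\section{Reduction to the residue fields}\label{sec:res}

To pass from Theorem \ref{general} to Theorem \ref{main}, we show that $\cR$-triviality lifts from the residue field of a henselian discrete valuation ring. Lifting maps for $\cR$-equivalence are studied by Gille and Stavrova \cite{GS21}; we prove the form that we need. In the next two statements, $O$ is a henselian discrete valuation ring with fraction field $L$ and residue field $\kappa$, and $G$ is a reductive $O$-group scheme.

\begin{lemma}\label{congr}
The kernel of $G(O)\to G(\kappa)$ is contained in $\cR G(L)$.
\end{lemma}

\begin{proof}
Let $g$ lie in the kernel. For an $O$-torus $T$, choose a finite \'etale cover $O'$ of $O$ that splits it, and consider the norm
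\[
N\colon Q=\Res_{O'/O}(T_{O'})\to T.
\]
This morphism is smooth and surjective, and $Q$ is open in an affine space. By Hensel's lemma, an element of $T(O)$ whose reduction lies in $N(Q(\kappa))$ belongs to $N(Q(O))\subset\cR T(L)$.

Suppose that $\kappa$ is finite. By Lang's theorem and Hensel's lemma, $G$ has a Borel subgroup containing a maximal torus $T$. The element $g$ lies in the open cell $U^-\times T\times U^+$, and its $T$-component reduces to $1$. Since the varieties $U^\pm_L$ are affine spaces, all three components are $\cR$-trivial.

Suppose that $\kappa$ is infinite, and let $T\subset G$ be a maximal torus. As $Q(\kappa)$ is Zariski dense in $Q_\kappa$, there is a $t_0\in N(Q(O))$ at whose reduction $\bar t_0$ no root takes the value $1$. The morphism
\[
G\times T\to G,\qquad(y,t)\mapsto yty^{-1}
\]
then has surjective differential at $(1,\bar t_0)$, so it is smooth there. By Hensel's lemma, $gt_0=yty^{-1}$ with $y\in G(O)$ and with $t\in T(O)$ reducing to $\bar t_0$. Both $t$ and $t_0$ lie in the normal subgroup $\cR G(L)$, hence so does $g$.
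\end{proof}

We will use two known facts.
\begin{itemize}
\item Let $H$ be a reductive group over a complete discrete valuation ring $V$ with uniformizer $\varpi$. Every element of $H(\Frac V)$ has the form $y_1\lambda(\varpi)y_2$, with $y_1,y_2\in H(V)$ and $\lambda\colon\bG_{m,V}\to H$. This is the Cartan decomposition \cite[4.4.3]{BT72}, combined with the description of minimal Levi subgroups in the proof of \cite[Prop.~3.7]{Guo22}. Conjugating $\lambda$ by $y_1$, we may take $y_1=1$.
\item A $G$-torsor over $\bP^1_O$ that is trivial over $\bP^1_\kappa$ is pulled back from $O$ \cite[Prop.~3.1]{CF23}.
\end{itemize}

\begin{prop}\label{lift}
An element of $G(O)$ whose reduction lies in $\cR G(\kappa)$ lies in $\cR G(L)$.
\end{prop}

\begin{proof}
After a change of coordinate, the reduction is $\bar\gamma(0)$, where $\bar\gamma\in G(\kappa(t))$ is regular at $0$ and $\infty$ and $\bar\gamma(\infty)=1$. Let $\bar P\in\kappa[t]$ be the product of the monic irreducible polynomials at which $\bar\gamma$ has a pole, and lift it to a monic $P\in O[t]$. Then $P(0)$ is a unit.

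The $P$-adic completion $D$ of $O[t]$ is a finite product of henselian local rings. The ring $\bar D=D\otimes_O\kappa$ is a product of complete discrete valuation rings, in each of which $\bar P$ is a uniformizer. The Cartan decomposition gives
\[
\bar\gamma=\bar\lambda(\bar P)\,\bar y\qquad\text{with }\bar y\in G(\bar D)\text{ and }\bar\lambda\colon\bG_{m,\bar D}\to G_{\bar D}.
\]
The scheme of cocharacters of $G$ is smooth \cite[XI, 4.2]{SGA3}, so $\bar\lambda$ lifts to a cocharacter $\lambda$ over $D$.

Glue the trivial torsors over $\bP^1_O-\{P=0\}$ and over $D$ along $\lambda(P)\in G(D[\frac1P])$. The sections of the resulting torsor over $\bP^1_O$ are the pairs $(\gamma,y)$ of sections over the two pieces with $\gamma=\lambda(P)y$. The pair $(\bar\gamma,\bar y)$ trivializes it over $\bP^1_\kappa$, so it is pulled back from $O$. Being trivial at $\infty$, it is trivial. Choose a section $(\gamma,y)$ with $\gamma(\infty)=1$. Its reduction differs from $(\bar\gamma,\bar y)$ by an element of $G(\bP^1_\kappa)=G(\kappa)$, and evaluation at $\infty$ shows that this element is $1$.

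Thus $\gamma(0)\in G(O)\cap\cR G(L)$ has the same reduction as the given element. We conclude by Lemma \ref{congr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Henselization commutes with integral base change \cite[0DYE]{SP}. Hence
\[
\textstyle\wt R^h=\wt R\otimes_RR^h=\prod_vO_v\qquad\text{and}\qquad K^h=\prod_v\Frac O_v,
\]
where $v$ ranges over the maximal ideals of $\wt R$ and $O_v$ is the henselization of $\wt R_v$. Moreover, $R^h\subset\wt R^h$ and $K\cap\wt R^h=\wt R$. By \cite[XXIV, 8.1]{SGA3}, we have
\[
H^1(R^h,G)=H^1(k,G)\qquad\text{and}\qquad H^1(\wt R^h,G)=H^1(\wt k,G).
\]

By \eqref{guo}, $H^1(\wt R,G)$ is a subset of $H^1(K,G)$, and the image of $H^1(R,G)$ lies in the stated fiber product. Conversely, take torsors over $\wt R$ and over $k$ that agree over $\wt k$, and lift the second one to $R^h$. The two torsors then agree over $\wt R^h$, hence over $K^h$, and Proposition \ref{patch} glues them.

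By Proposition \ref{patch} again, the fiber through $E$ is $G'(K)\backslash G'(K^h)/G'(R^h)$, where $G'$ is reductive. The same proposition for $\wt R$, together with \eqref{guo}, gives $G'(K^h)=G'(K)G'(\wt R^h)$. Since $G'(K)\cap G'(\wt R^h)=G'(\wt R)$, we obtain
\[
G'(K)\backslash G'(K^h)/G'(R^h)=G'(\wt R)\backslash G'(\wt R^h)/G'(R^h).
\]
By Hensel's lemma, the maps $G'(\wt R^h)\to G'(\wt k)/\cR$ and $G'(R^h)\to G'(k)$ are surjective. By Proposition \ref{lift}, the kernel of the first lies in $\cR G'(K^h)$. By Theorem \ref{dec}, multiplication by this kernel preserves every double coset. Dividing by it gives the claimed description.
\end{proof}

\begin{rem}
If the residue fields of $R$ at its maximal ideals are number fields, then the fibers in Theorem \ref{main} are finite. Indeed, a reductive group over a number field has finitely many $\cR$-equivalence classes \cite{Gil97}.
\end{rem}

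\section{Injectivity and its failure}\label{sec:inj}

In this section, $R$ is Noetherian. We first prove the positive part of Theorem \ref{inj}. We then compute a fiber of Theorem \ref{main} for a torus, which supplies the main case of the converse.

\begin{proof}[Proof of Theorem \ref{inj}{\upshape(a)}]
Let $F$ be a field of dimension $\le1$. By the theorem of Steinberg and Borel--Springer \cite[8.6]{BS68}, $H^1(F,H)$ is trivial for every reductive $F$-group $H$. In particular, $H$ is quasi-split. So $H(F)$ is generated by $U^\pm(F)$ and $T(F)$, for a pair of opposite Borel subgroups $TU^\pm$. The kernel of the norm $Q\to T$ from the proof of Lemma \ref{congr} is a torus, so $Q(F)\to T(F)$ is surjective. Hence $H(F)/\cR=1$. The same applies to the finite extensions of $F$.

Now let two $G$-torsors agree over $K$. By \eqref{guo}, they agree over $\wt R$, hence over $\wt k$. They therefore agree at each cuspidal point of $R$, and at the other closed points both are trivial. So they lie in the same fiber in Theorem \ref{main}. The map $G'(k)\to G'(\wt k)/\cR$ is surjective, as one checks over each maximal ideal of $R$. Hence this fiber is a singleton.
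\end{proof}

Let $\Delta_R$ be the following bipartite graph. Its vertices are the connected components of $\Spec\wt R$ and the maximal ideals of $R$. Each maximal ideal of $\wt R$ is an edge, which joins the component containing it to its image in $\Spec R$.

The ring $R(x,y)$ is Noetherian and semilocal of dimension one, with normalization $\wt R(x,y)$. Its graph is again $\Delta_R$, and each residue field $\kappa$ of $R$ or of $\wt R$ is replaced by $\kappa(x,y)$.

\begin{prop}\label{torus}
Assume that a prime $\ell$ is invertible in $R$ and that $R$ contains a root $\zeta$ of the $\ell^2$-th cyclotomic polynomial. Let $T$ be the norm one torus of the Galois $R(x,y)$-algebra
\[
R(x,y)[u,v]/(u^\ell-x,\ v^\ell-y).
\]
The group of $T$-torsors over $R(x,y)$ that are trivial at all generic points and all closed points is $H^1(\Delta_R,\bZ/\ell)$.
\end{prop}

\begin{proof}
Let $F$ be a field over $R$. Set $M=F(u,v)$ and $\Pi=\Gal(M/F(x,y))\cong(\bZ/\ell)^2$. By \cite[Prop.~15]{CTS77}, the group $\cR T(F(x,y))$ is generated by the elements $\sigma(m)/m$ with $m\in M^\times$ and $\sigma\in\Pi$. Thus $T(F(x,y))/\cR=\widehat H^{-1}(\Pi,M^\times)$.

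By unique factorization, $M^\times/F^\times$ is a permutation module, so its $\widehat H^{-1}$ vanishes. Hence $T(F(x,y))/\cR$ is a quotient of $\widehat H^{-1}(\Pi,F^\times)=\langle\zeta\rangle$. For the lexicographic order on monomials in $u$ and $v$, the leading coefficient of $\sigma(m)/m$ is an $\ell$-th root of unity, and $m=u$ gives all of these. Therefore
\[
T(F(x,y))/\cR=\langle\zeta\rangle/\langle\zeta^\ell\rangle\cong\bZ/\ell .
\]

Let $V$ be a connected factor of $\wt R$, which is a semilocal principal ideal domain. By the above with $F=\Frac V$, any $\tau\in T(V(x,y))$ has the form $\zeta^j\prod_\sigma\sigma(m_\sigma)/m_\sigma$. Scaling $m_\sigma$ by an element of $F^\times$, we may assume that it is a ratio of primitive polynomials in $V[u,v]$. The expression can then be reduced modulo each maximal ideal of $V$. So $\tau$ has the same class $j\in\bZ/\ell$ at all of them.

Consequently, the set in Theorem \ref{main} is the group of $\bZ/\ell$-valued functions on the edges of $\Delta_R$, modulo the indicator functions of the sets of edges at each vertex. As $\Delta_R$ is bipartite, this is $H^1(\Delta_R,\bZ/\ell)$.
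\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}{\upshape(b)}]
If all maximal ideals of $R$ are cuspidal, then so are those of $R(x,y)$, and (a) applies. Suppose that $\fm$ is not cuspidal. We construct a nontrivial, generically trivial torsor over $R(x,y)$.

\emph{Case 1: two distinct primes $\mathfrak p_1,\mathfrak p_2$ of $\wt R$ lie over $\fm$.} Choose a prime $\ell$ that is invertible in $R$. Let $R'$ be the quotient of $R[z]$ by the $\ell^2$-th cyclotomic polynomial. It is finite \'etale over $R$, with normalization $\wt R\otimes_RR'$.

Consider the subgraph of $\Delta_{R'}$ whose edges lie over $\mathfrak p_1$ or $\mathfrak p_2$. Since $R$ is a domain, each component of the normalization of $\Spec R'$ surjects onto $\Spec\wt R$. So it meets an edge over $\mathfrak p_1$ and an edge over $\mathfrak p_2$. The same holds for each maximal ideal of $R'$ over $\fm$. Every vertex of the subgraph thus has degree at least two, so $\Delta_{R'}$ contains a cycle.

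Proposition \ref{torus} now gives a nontrivial, generically trivial torsor under a torus over $R'(x,y)$. Weil restriction along the finite \'etale map $R(x,y)\to R'(x,y)$ gives one over $R(x,y)$.

\emph{Case 2: a single prime lies over $\fm$, and its residue field $\kappa'$ is strictly larger than $\kappa=R/\fm$.} It suffices to find a reductive $R$-group $G$ and a nontrivial class in $H^1(\kappa(x,y),G)$ that dies over $\kappa'(x,y)$. Indeed, Theorem \ref{main} then provides a generically trivial torsor with this fiber over $\fm$ and trivial fibers at the other closed points.

Suppose that $\kappa'$ contains a separable extension $\kappa_1$ of $\kappa$ of degree $n>1$. Every field admits a monic separable polynomial of degree $n$. So, by the Chinese remainder theorem, $\kappa_1$ lifts to a finite \'etale $R$-algebra of rank $n$. For its norm one torus $G$, we have
\[
H^1(\kappa(x,y),G)=\kappa(x,y)^\times/N(\kappa_1(x,y)^\times).
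\]
The class of $x$ is nontrivial, because the $x$-adic valuation of a norm is divisible by $n$. It dies over $\kappa'(x,y)$, because $\kappa_1\otimes_\kappa\kappa'$ has $\kappa'$ as a factor.

Otherwise, $\kappa'/\kappa$ is purely inseparable, of characteristic $p$. Then some $a\in\kappa-\kappa^p$ is a $p$-th power in $\kappa'$. Take $G=\mathrm{PGL}_p$ and the cyclic algebra over $\kappa(x,y)$ defined by $a$ and the extension $w^p-w=x$. It splits over $\kappa'(x,y)$. It is not split, because the leading coefficient in $w$ of a norm from $\kappa(y)(w)$ is a $p$-th power in $\kappa(y)$, whereas $a$ is not.
\end{proof}

\begin{rem}
Let $R$ be the local ring at the node of a complex nodal cubic. Proposition \ref{torus} shows that injectivity fails over $R(x,y)$, whose residue field is $\mathbb C(x,y)$. So Theorem \ref{inj}(a) does not extend to residue fields of cohomological dimension two.
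\end{rem}

\section{Uniqueness of reductive models}\label{sec:mod}

Guo deduced from \eqref{guo} that a reductive group over a semilocal Dedekind ring is determined by its generic fiber. His argument extends to cuspidal rings.

\begin{prop}
Assume that $R$ is Noetherian and that all its maximal ideals are cuspidal. Two reductive $R$-group schemes with isomorphic generic fibers are isomorphic.
\end{prop}

\begin{proof}
The two groups $G_1$ and $G_2$ have the same type at every point, since the type is locally constant. By \cite[XXIV, \S1]{SGA3}, the scheme $\underline{\mathrm{Isom}}(G_1,G_2)$ is a $G_1^{\mathrm{ad}}$-torsor over an \'etale locally constant $R$-scheme $I$. Since $\wt R$ is normal, $I(K)=I(\wt R)$, as in the proof of \cite[Prop.~6.1]{Guo22}. The map $\Spec\wt R\to\Spec R$ is a universal homeomorphism, so $I(\wt R)=I(R)$ by \cite[04DZ]{SP}.

The image in $I(K)$ of a generic isomorphism therefore extends to an $R$-point of $I$. The fiber over this point is a generically trivial $G_1^{\mathrm{ad}}$-torsor. It has a section by Theorem \ref{inj}(a).
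\end{proof}

\end{document}
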